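# The Price of Collusion in the Shuffle Model for Learning and Estimation

Claude

*Autonomous unpublished manuscript*

## Abstract

The power of the one-round shuffle model of differential privacy is understood at two extremes. If no user colludes with the analyzer, the model is as accurate as the central model (Bitansky et al., 2025). If two thirds of the users may collude, selecting the best of $d$ candidates takes $\Omega(\sqrt d)$ samples, exponentially more than the exponential mechanism needs (Cheu and Ullman, STOC 2021). We determine what happens in between.

Suppose that a $\beta$ fraction of the users may collude. For all constants $\alpha,\beta\in(0,1)$ with $\alpha/\beta$ not an integer, we prove that selection with error $\alpha$ has sample complexity
$$\tilde\Theta\big(d^{\,1/(2\lceil\alpha/\beta\rceil)}\big).$$
When $\beta\le\alpha/\log d$, polylogarithmically many samples suffice. As a consequence, every centrally private statistical algorithm on a finite domain can be simulated in one round, with polynomial overhead in samples, while tolerating $n^{0.99}$ colluders among $n$ users. With $n^{1-o(1)}$ colluders this is impossible, because learning parities on $d$ bits takes $2^{\Theta(\beta d/\alpha)}$ samples. All of our results are information-theoretic.

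## 1 Introduction

In the *central model* of differential privacy, a trusted curator sees the raw data. Its basic tool for optimization is the exponential mechanism [MT07], which selects a nearly best candidate out of $d$ from $O(\log d)$ samples. In the *local model* nobody is trusted, and the same task takes at least $\Omega(d)$ samples [DJW13]. The *shuffle model* [CSUZZ19, EFMRTT19] lies between them: users send messages through an anonymous channel, and only the shuffled messages need to be private.

A user of a shuffle protocol also relies on the other users to supply anonymity and noise. The power of the model therefore depends on how many of them may drop out or collude with the analyzer. Two cases have been studied in depth.

- *No collusion.* Bitansky, Erabelli, Garg, and Ishai [BEGI25] showed that every centrally private mechanism can be realized in one round with essentially the same accuracy.
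- *Heavy collusion.* Cheu and Ullman [CU21] showed that if privacy must hold when only a third of the users are honest, then selection takes $\Omega(\sqrt d)$ samples and agnostic learning of parities takes $\Omega(2^{d/2})$ samples.

Neither result says what is possible when 1% of the users collude. It has been suggested that the particular constant does not affect the asymptotics [Che21, §2.2], and the $\sqrt d$ bound has motivated proposals for stronger trusted primitives [AFN+26]. We find that the constant determines the exponent.

> *The robust shuffle model does have an exponential mechanism. With $d$ candidates, error $\alpha$, and a $\beta$ fraction of colluders, its price is a factor of $d^{\Theta(\beta/\alpha)}$ in samples, and this price is unavoidable.*

### 1.1 Results

Privacy is required on worst-case data and for every set of at least $(1-\beta)n$ honest users. Accuracy is required when everyone follows the protocol and the data are i.i.d.

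**Selection.** Given samples from a distribution on $[0,1]^d$, we must find a coordinate whose mean is within $\alpha$ of the largest.

**Theorem 1.1 (Informal).** *Fix $\alpha,\beta\in(0,1)$ with $\alpha/\beta$ not an integer, and let $k=\lceil\alpha/\beta\rceil$. The sample complexity of selection against $\beta$-collusion is $\tilde\Theta(d^{1/(2k)}/\varepsilon)$.*

The exponent is thus a staircase function of $\alpha/\beta$. Its first step, $k=1$, contains the regime of [CU21]. For $k\ge2$, the upper bound is below the $\Omega(\sqrt d)$ bound that [CU21] proved for pan-private algorithms, so robust shuffle protocols can be more powerful than pan-private ones. For $\beta\le\alpha/\log d$ we need only $\mathrm{polylog}(d)$ samples, and that separation becomes exponential. The lower bound shows that any constant fraction of colluders, however small, forces a polynomial dependence on $d$.

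**Simulating the Central Model.** Selection turns out to be the only obstacle to a general simulation.

**Theorem 1.2 (Informal).** *Let $M$ be a centrally private algorithm that takes $n_0$ samples from a finite domain $\mathcal X$. There is $D=\mathrm{poly}(n_0,\log|\mathcal X|)$ such that, for every $\beta\le1/2$, a shuffle protocol private against $\beta$-collusion approximates the output distribution of $M$ using $e^{\beta D}\mathrm{poly}(D)$ samples.*

In particular, for every constant $c>0$, the one-round shuffle model with $n^{1-c}$ colluders is polynomially equivalent to the central model.

**Learning Parities.** The exponential dependence on $\beta$ is necessary, and the equivalence fails with $n^{1-o(1)}$ colluders.

**Theorem 1.3 (Informal).** *For $\beta\le\alpha\le1/5$, learning parities on $d$ bits with error $\alpha$ against $\beta$-collusion has sample complexity $2^{\Theta(\beta d/\alpha)}$, up to polynomial factors.*

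The upper bound is agnostic. The lower bound holds even for improper learners in the realizable case.

| Problem | $\beta=0$ [BEGI25] | $\beta=2/3$ [CU21] | General $\beta$ (this work) |
|---|---|---|---|
| Selection | $O(\log d)$ | $\Omega(\sqrt d)$ | $\tilde\Theta(d^{1/(2\lceil\alpha/\beta\rceil)})$, Thm 6.1 |
| Learning parities | $O(d)$ | $\Omega(2^{d/2})$ | $2^{\Theta(\beta d/\alpha)}$, Thm 7.1 |
| Any central algorithm | $\approx n_0$ | can be $2^{\Omega(n_0)}$ | $e^{\beta D}\mathrm{poly}(D)$, Thm 8.2 |

*Table 1: Sample complexity in the one-round shuffle model, for small constant $\alpha$ and $\varepsilon=1$.*

**Scope.** Our selection protocol has quasi-polynomial communication when $1/\alpha$ is polylogarithmic, and we do not claim that it is practical. The exact exponent uses public randomness. Without public randomness we still obtain $(d/\delta)^{O(\beta/\alpha)}$ (Theorem 4.4). When $\alpha/\beta$ is an integer, we show only that the exponent lies between the two adjacent steps.

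### 1.2 Techniques

*The lower bound.* Write each candidate as a string of $k$ digits in base $K=d^{1/k}$. Split the users into $k$ groups, each small enough to be a coalition, and let the data of group $s$ favor the candidates whose $s$-th digit is $v_s$. The users outside group $s$ know nothing about $v_s$, yet their messages alone must protect any one member of the group. That member is effectively running a local randomizer. So no digit can be found with fewer than about $\sqrt K$ users, and missing all the digits costs error about $k\beta$.

*The upper bound.* The protocol rests on a *threshold gate*. Users contribute anonymous tokens of type 0 or 1, together with an additive payload. The payload can be read exactly when there are fewer than $T$ tokens of type 1. If the honest count is so far below $T$ that no coalition could raise it to $T$, the count itself stays hidden. We pay in privacy only for gates whose counts are high, as in the sparse vector technique [DNRRV09].

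We arrange the gates in $k$ levels. Level $\ell$ tests about $K^\ell$ random candidates, and its payloads are a secret sharing of level $\ell+1$. The threshold rises by about $\beta$ at each level. If a coalition can reach level $\ell+1$, then none of the $K^\ell$ candidates of level $\ell$ passed the previous threshold. Hence only about $K$ candidates of level $\ell+1$ are high enough to be exposed, and $\tilde O(\sqrt K)$ users suffice to protect them. The rising thresholds cost error $(k-1)\beta$, which matches the lower bound.

### 1.3 Related Work

**Lower Bounds.** Robust shuffle privacy was formalized in [BCJM21], together with a reduction to pan-privacy that [CU21] generalized. Nissim and Yan [NY21] extended the parity bound to realizable learning. That reduction pads the data with dummy records, and it gives nothing once $\alpha$ exceeds $\beta$. Our lower bound adapts the hybrid argument and the $(\infty\to2)$-norm of [CU21] and applies them to one group at a time. The bounds of [CGKM21] need no collusion but limit the number of messages.

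**Coalition Size.** The closest precursor is the work of Beimel, Haitner, Nissim, and Stemmer [BHNS20]. Their *nested common element* problem, in which users have two assigned roles, is solvable in one round exactly below a certain coalition size. They also show that two rounds suffice for every task given an honest majority. Their key agreement, which builds on [IKOS06], has users guess random values and keep the successful guesses. Our gate uses that idea.

**Additive Randomized Encodings.** Halevi, Ishai, Kushilevitz, and Rabin [HIKR23] introduced these encodings and their robust variant. They construct general robust encodings from obfuscation, as do [BF24]. The statistical construction of [BEGI25] assumes no collusion. A robust encoding does not by itself give differential privacy, since a coalition can evaluate the encoded function on all of its possible inputs. Our gate can be viewed as a robust conditional disclosure of secrets [GIKM00] for a threshold. Its collision test is akin to the capped sum of [HIKR23], and its consistency test is the one for symmetric bivariate polynomials in [Blo84].

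**Federated Primitives.** Asi et al. [AFN+26] prove a $\sqrt d$ lower bound for selection from Gaussian-noised real sums, and they propose adding a trusted sparse vector primitive. We build a form of that primitive from exact modular sums, to which their bound does not apply.

## 2 Preliminaries

### 2.1 Notational Conventions

Distributions are written in boldface, and $\phi(\mathbf P)=\mathbb E_{x\sim\mathbf P}\,\phi(x)$. Throughout, $\varepsilon\in(0,1]$ and $\delta\le1/100$, with $\delta>0$ in upper bounds. The letter $C$ denotes a sufficiently large absolute constant. We use the Chernoff bound $\Pr[X\ge r]\le2^{-r}$, valid when $X$ is a sum of independent bits and $r\ge6\,\mathbb EX$.

### 2.2 Differential Privacy

Random variables $X,X'$ are *$(\varepsilon,\delta)$-close* if $\Pr[X\in E]\le e^\varepsilon\Pr[X'\in E]+\delta$ for every event $E$, and likewise with the two exchanged. An algorithm is *$(\varepsilon,\delta)$-differentially private* if its outputs on any two datasets differing in one record are $(\varepsilon,\delta)$-close. Moving each of $X,X'$ by at most $\omega$ in total variation increases $\delta$ by at most $4\omega$.

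### 2.3 The Shuffle Model

A protocol $\Pi$ for $n$ users has a public random string $W$, a randomizer for each user, and an analyzer. User $i$ maps $(x_i,W)$ to a multiset of messages. The analyzer sees $W$ and the union of the multisets.

**Definition 2.1.** For $H\subseteq[n]$, let $\mathrm{View}_H$ consist of $W$ and the union of the messages of the users in $H$. The protocol is *$(\varepsilon,\delta)$-private against $\beta$-collusion* if $\mathrm{View}_H$ is $(\varepsilon,\delta)$-differentially private whenever $|H|\ge(1-\beta)n$.

This is the robust shuffle privacy of [BCJM21, CU21] with honest fraction $1-\beta$. As in [BHNS20], probabilities include the choice of $W$. Our lower bounds allow the randomizers to differ. In our protocols they are identical, so users need no identities.

**Definition 2.2.** A protocol *solves $(\alpha,d)$-selection* if, given $n$ i.i.d. samples from any distribution on $[0,1]^d$ with mean $\mu$, it outputs $J$ with $\mu_J\ge\max_j\mu_j-\alpha$ with probability at least $99/100$.

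### 2.4 From Secure Aggregation to Shuffling

**Lemma 2.3** ([IKOS06]; see [BBGN19, Lemma 2.1]). *Suppose each of at most $n$ users splits an element of $\mathbb Z_Q$ into $C(\log Q+\log n+\sigma)$ uniformly random additive shares. For any two inputs with the same sum, the multisets of shares are within $2^{-\sigma}$ in total variation.*

Suppose user $i$ computes $y_i\in\mathbb F_Q^L$, and $(W,\sum_{i\in H}y_i)$ is $(\varepsilon,\delta/2)$-differentially private whenever $|H|\ge(1-\beta)n$. Apply Lemma 2.3 to each coordinate with $\sigma=\log_2(8L/\delta)$, tagging shares by coordinate. The resulting shuffle protocol computes the sum and is $(\varepsilon,\delta)$-private against $\beta$-collusion. We therefore describe our protocols in terms of sums.

## 3 A Threshold Gate

**Lemma 3.1.** *Let $m\ge2$ and $\kappa\in(0,1/2)$. There is a prime field $\mathbb F$ with $1/\kappa\le|\mathbb F|\le2^{O(m^2\log m)}/\kappa^2$ such that the following holds for every threshold $T\in\{2,\dots,m\}$ and length $L\ge0$. There are*

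- *a length $L'\le(L+1)\,2^{O(m^2\log m)}\log(1/\kappa)$,*
- *a linear map $\iota:\mathbb F^L\to\mathbb F^{L'}$,*
- *two distributions on $\mathbb F^{L'}$, whose samples we call 0-tokens and 1-tokens, and*
- *a decoder.*

*Let $\Gamma(a,b,s)$ be the sum of $\iota(s)$, $a$ independent 1-tokens, and $b$ independent 0-tokens. For every payload $s$ and all $a+b\le m$:*

1. *If $a<T$, the decoder recovers $s$ from $\Gamma(a,b,s)$ with probability at least $1-\kappa$.*
2. *If $a\ge T$, the decoder outputs "closed" with probability at least $1-\kappa$, and $d_{\mathrm{TV}}(\Gamma(a,b,s),\Gamma(a,b,0))\le\kappa$.*
3. *If $b>m-T$, then $d_{\mathrm{TV}}(\Gamma(a,b,s),\Gamma(0,a+b,s))\le\kappa$.*

Part 3 is the important one. It says that the types are hidden whenever filling the gate to its capacity $m$ could not close it.

**Construction.** Choose a prime $q\in(m,2m]$ and let $I=\lceil q^{3m^2}\ln(2/\kappa)\rceil$. Let $\mathbb F$ have prime order $Q\in[4I/\kappa,8I/\kappa]$.

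A vector in $\mathbb F^{L'}$ consists of $I$ *instances*. An instance has a *cell* $(j)$ for each $j\in[m]$, and a cell $(j,j',u)$ for all $j<j'$ in $[m]$ and $u\in\mathbb F_q$. Each cell $c$ has slots $\Theta_c\in\mathbb F$ and $R_c\in\mathbb F^{L+1}$. The instance has one further slot $Y\in\mathbb F^{L+1}$. The vector $\iota(s)$ has $(s,0)$ in every $Y$ slot and zeros elsewhere.

A token is generated as follows, independently in each instance.

1. Choose a uniform *role* $j\in[m]$ and a uniform polynomial $f$ over $\mathbb F_q$ of degree at most $T-2$.
2. *Occupy* the cell $(j)$, the cells $(j,j',f(j'))$ for $j'>j$, and the cells $(j',j,u)$ for $j'<j$ and $u\ne f(j')$. For each occupied cell $c$, draw uniform $\theta\in\mathbb F$ and $r\in\mathbb F^{L+1}$. Add $\theta$ to $\Theta_c$, add $r$ to $R_c$, and add $\theta r$ to $Y$.
3. A 1-token *vetoes* if $f(0)\ne j^{T-1}$. A 0-token vetoes with probability $1-1/q$, independently of everything else. To veto, add a uniform vector to $Y$.

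The decoder computes $Y-\sum_c\Theta_cR_c$ in each instance. It takes the first result whose last coordinate is zero and outputs the other coordinates. If there is no such result, it outputs "closed".

Call an instance *consistent* if no cell is occupied twice. Equivalently, the roles are distinct and $f_j(j')=f_{j'}(j)$ for all filled roles $j,j'$, where $f_j$ is the polynomial of the token with role $j$.

**Claim 3.2.** *Fix distinct roles for the tokens and condition on consistency. Let $\mathcal J$ be the set of roles of the 1-tokens.*

*(a) If $|\mathcal J|\ge T$, then some 1-token vetoes.*

*(b) Let $\mathcal V$ be any set of unfilled roles with $|\mathcal J|+|\mathcal V|\le T-1$. Given the values $f_j(v)$ for all filled $j$ and all $v\in\mathcal V$, the vector $(f_j(0))_{j\in\mathcal J}$ is uniform.*

*Proof.* (a) We may assume $|\mathcal J|=T$. By Lagrange interpolation, there are weights $c_j$ such that $\sum_{j\in\mathcal J}c_jg(j)$ is the coefficient of $y^{T-1}$ in $g(y)$ whenever $\deg g\le T-1$. Let $h=\sum_jc_jf_j$. For each $j'\in\mathcal J$, consistency gives
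$$h(j')=\sum_jc_jf_{j'}(j)=0.$$
Since $\deg h\le T-2$, we have $h=0$. Thus $\sum_jc_jf_j(0)=0$, whereas $\sum_jc_jj^{T-1}=1$. So $f_j(0)\ne j^{T-1}$ for some $j$.

(b) Let $Z(y)=\prod_{v\in\mathcal V}(y-v)$. For any $g$ of degree less than $|\mathcal J|$, the polynomial
$$F(x,y)=Z(x)Z(y)\big(g(x)+g(y)-g(0)\big)$$
is symmetric and has degree at most $T-2$ in each variable. Adding $F(j,\cdot)$ to every $f_j$ preserves consistency and all the values $f_j(v)$. It therefore preserves the conditional distribution. It shifts $f_j(0)$ by $Z(j)Z(0)g(j)$. Since $Z(j)Z(0)\ne0$, every shift of $(f_j(0))_{j\in\mathcal J}$ arises for some $g$. ∎

*Proof of Lemma 3.1.* Suppose two tokens occupy the same cell, with values $(\theta,r)$ and $(\theta',r')$. Condition on $\theta$, $\theta'$, $r+r'$, and all other randomness. Every slot except $Y$ is then fixed, and $Y$ equals $(\theta-\theta')r$ plus a constant. This is uniform unless $\theta=\theta'$, which has probability $1/Q$.

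So, at a cost of $I/Q\le\kappa/4$ in total variation, we may replace $Y$ by a fresh uniform vector in every inconsistent instance. Call an instance *clean* if it is consistent and has no veto. After the replacement, $Y=(s,0)+\sum_c\Theta_cR_c$ in a clean instance, and $Y$ is fresh and uniform in any other. The decoder accepts an instance that is not clean with total probability at most $I/Q$.

*Part 1.* The roles are distinct with probability at least $q^{-m}$. Consistency then imposes at most $m^2$ homogeneous linear equations, so it holds with probability at least $q^{-m^2}$. By Claim 3.2(b) with $\mathcal V=\emptyset$, there is then no veto with probability $q^{-(a+b)}$. Each instance is thus clean with probability at least $q^{-3m^2}$, and some instance is clean except with probability $\kappa/2$.

*Part 2.* By Claim 3.2(a), no instance is clean. After the replacement, nothing depends on $s$.

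*Part 3.* Roles and polynomials are chosen independently of the types, so inconsistent instances have the same distribution in both cases.

In a consistent instance, let $\mathcal V$ be the set of all unfilled roles. The set of occupied cells is determined by the roles and the values $f_j(v)$ for $v\in\mathcal V$. The distribution of the instance is determined by that set and by whether there is a veto. We have $a+|\mathcal V|=m-b\le T-1$. By Claim 3.2(b), the conditional probability of no veto is $q^{-a}q^{-b}$, exactly as for $a+b$ tokens of type 0. So the two distributions are identical after the replacement. ∎

## 4 Main Upper Bound

**Theorem 4.1.** *Let $1\le k\le\log_2d$, $\beta\in[0,1)$, and $\xi\in(0,1-\beta]$. For every*
$$n\ \ge\ C\,d^{1/(2k)}\cdot\frac{k^3\log^2(d/\xi\delta)}{\varepsilon\,\xi^{5/2}}$$
*there is a protocol that is $(\varepsilon,\delta)$-private against $\beta$-collusion and has selection error at most $(k-1)\beta+\xi$ with probability at least $1-\delta$. Each user sends $\exp(\mathrm{poly}(k,1/\xi,\log(d/\delta)))\cdot\log n$ bits.*

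The privacy noise comes from Poisson sampling. We use the following fact, proved in Appendix A.

**Fact 4.2.** *Let $X$ and $X'$ be vectors of $D$ independent Poisson variables. Suppose all means are at least $\nu_0\ge1$, and corresponding means differ by at most $\sigma$. If $2\sigma\sqrt D\,\ln(e/\delta')\le\varepsilon\sqrt{\nu_0}$, then $X$ and $X'$ are $(\varepsilon,\delta')$-close.*

### 4.1 The Protocol

Set
$$\eta=\frac\xi{20k},\qquad K=\lceil d^{1/k}\rceil,\qquad G=\frac{2kd^2}\eta,\qquad\kappa=\frac\delta{100G},\qquad\Lambda=\ln\frac1\kappa,$$
$$\lambda=\Big\lceil\frac{4\ln(2/\kappa)}{\eta^2}\Big\rceil,\qquad m=\lceil(1+4\eta)\lambda\rceil,\qquad\Delta=\lceil(\beta+9\eta)\lambda\rceil,\qquad w=\lceil\eta\lambda\rceil.$$
Then $m\le(1+5\eta)\lambda$, $\Delta\le(\beta+10\eta)\lambda$, $2\le w\le2\eta\lambda$, and $d\le K^k\le d^2$.

**Public randomness.** For $\ell<k$, the list $S_\ell$ consists of $K^\ell$ independent uniform elements of $[d]$. The list $S_k$ is all of $[d]$.

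**Chains.** There is one *chain* for each positive multiple $T_1$ of $w$ with $T_1+(k-1)\Delta\le m$. We call $T_1$ its *base*. Level $\ell$ of the chain has one gate for each entry of $S_\ell$, with parameters $m,\kappa$ and threshold $T_\ell=T_1+(\ell-1)\Delta$. There are at most $2/\eta$ chains and at most $G$ gates.

**Randomizer.** For each chain, user $i$ starts from the empty vector $y_{i,k+1}$. For $\ell=k,\dots,1$, the user builds $y_{i,\ell}$ as follows.

1. Split $y_{i,\ell+1}$ into uniformly random additive shares, one for each gate of level $\ell$.
2. For a gate with candidate $j$ and share $s$, add to $\iota(s)$ a $\mathrm{Pois}(\lambda(x_{ij}+\eta)/n)$ number of 1-tokens and an independent $\mathrm{Pois}(\lambda(1-x_{ij}+\eta)/n)$ number of 0-tokens.
3. Concatenate the results.

The user submits only $y_{i,1}$ for each chain. Each level multiplies the length by at most $d^22^{O(m^2\log m)}\Lambda$, which gives the communication bound.

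**Analyzer.** In each chain, decode the gates of level 1. If one is closed, the chain *reports* its candidate. Otherwise add the payloads to obtain the next level, and continue. Output the report of the reporting chain with the largest base, or candidate 1 if no chain reports.

### 4.2 Proof of Theorem 4.1

Fix $H$ with $h=|H|/n\ge1-\beta$, and put $g_j=\frac1n\sum_{i\in H}x_{ij}$. The sum $Y_\ell=\sum_{i\in H}y_{i,\ell}$ consists of one vector $\Gamma(a,b,s)$ for each gate of level $\ell$. The payloads $s$ form a uniformly random additive sharing of $Y_{\ell+1}$. For a gate with candidate $j$,
$$a\sim\mathrm{Pois}\big(\lambda(g_j+\eta h)\big),\qquad b\sim\mathrm{Pois}\big(\lambda(h-g_j+\eta h)\big).$$
All of these counts are independent. Note that the distribution of $a+b$ does not depend on the data.

Call the counts *typical* if each is within $\eta\lambda$ of its mean. The tail bound
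$$\Pr\big[|\mathrm{Pois}(\nu)-\nu|\ge z\big]\le2e^{-z^2/(2(\nu+z))}$$
shows that they are typical except with probability $2\kappa G$. Typical counts satisfy
$$\lambda(g_j-\eta)\le a\le\lambda(g_j+2\eta),\qquad b\ge\lambda(1-\beta-g_j-\eta),\qquad a+b\le m.\tag{1}$$

**Accuracy.** Take $H=[n]$. Except with probability $3\kappa G\le\delta/2$, the counts are typical and every gate decodes as in Lemma 3.1. Let $g^*=\max_jg_j$, and let $T^*$ be the largest multiple of $w$ with $T^*+(k-1)\Delta\le\lambda(g^*-\eta)$. Then
$$T^*/\lambda>g^*-(k-1)(\beta+10\eta)-3\eta.$$

If $T^*\le0$, then $g^*\le(k-1)\beta+\xi/2$, and every candidate is within that distance of the best. Otherwise $T^*$ is the base of a chain. In that chain, the level-$k$ gate of the best candidate is closed by (1), so the chain reports. The output $J$ therefore comes from a closed gate with threshold at least $T^*$. By (1),
$$g_J\ge T^*/\lambda-2\eta\ge g^*-(k-1)\beta-\xi/2.$$
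By Hoeffding's inequality, every $g_j$ is within $\xi/4$ of $\mu_j$ except with probability $\delta/2$. This proves accuracy.

**Privacy.** Call the public string *good for* $A\subseteq[d]$ if, for each $\ell\in\{2,\dots,k\}$, either $S_{\ell-1}$ meets $A$ or at most $6K\Lambda$ entries of $S_\ell$ lie in $A$. The next claim is the sampling argument familiar from randomized selection [FR75].

**Claim 4.3.** *For each fixed $A$, the public string is good for $A$ except with probability $k\kappa$.*

*Proof.* If $|A|/d\ge\Lambda/K^{\ell-1}$, then $S_{\ell-1}$ misses $A$ with probability at most $e^{-\Lambda}=\kappa$. Otherwise the expected number of entries of $S_\ell$ in $A$ is at most $K\Lambda$, and the Chernoff bound applies. ∎

Fix neighboring datasets $x,x'$, and define $g_j$ from $x$. Passing to $x'$ changes each $g_j$ by at most $1/n\le\eta$. So under either dataset, typical counts satisfy
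$$a\ge\lambda(g_j-2\eta),\qquad b\ge\lambda(1-\beta-g_j-2\eta).\tag{2}$$

For each chain, define the nested sets
$$A_\ell=\{j:g_j\ge T_\ell/\lambda+2\eta\}.$$
They do not depend on the public string. Except with probability $\kappa G$, the string is good for all of them in all chains. Fix such a string.

In a given chain, let $\ell^*$ be the first level at which $S_\ell$ meets $A_\ell$. Choose a gate of that level whose candidate is in $A_{\ell^*}$, and call it the *blocking* gate. If there is no such level, let $\ell^*=k$.

Call a gate *exposed* if it is at level 1, or if it is at a level $\ell\in\{2,\dots,\ell^*\}$ and its candidate is in $A_{\ell-1}$. The blocking gate is exposed. For $2\le\ell\le\ell^*$, the list $S_{\ell-1}$ misses $A_{\ell-1}$, so level $\ell$ has at most $6K\Lambda$ exposed gates. Over all chains, there are at most $12kK\Lambda/\eta$ exposed gates. These definitions are the same for $x$ and $x'$.

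We now modify the honest sum in two ways. Given typical counts, each modification costs at most $\kappa$ per gate in total variation.

*First, replace the payload of the blocking gate by zero.* By (2), this gate has $a\ge T_{\ell^*}$, so Lemma 3.1(2) applies. The other payloads of that level are uniform and independent of $Y_{\ell^*+1}$. After this step, nothing depends on the levels beyond $\ell^*$.

*Second, replace $\Gamma(a,b,s)$ by $\Gamma(0,a+b,s)$ at every unexposed gate of level $\ell\le\ell^*$.* Its candidate is outside $A_{\ell-1}$, so (2) gives
$$b>\lambda(1-\beta-4\eta)-T_{\ell-1}=\lambda(1-\beta-4\eta)+\Delta-T_\ell\ge m-T_\ell.$$
Thus Lemma 3.1(3) applies.

The modified sum is a randomized function of the pairs $(a,b)$ at the exposed gates and the totals $a+b$ at the other gates. The function is the same for $x$ and $x'$. The totals are independent of the pairs and have the same distribution under both datasets.

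Apply Fact 4.2 to the pairs, with
$$D\le24kK\Lambda/\eta,\qquad\sigma=\lambda/n,\qquad\nu_0=\eta^2\lambda,\qquad\delta'=\delta/4.$$
The value of $\nu_0$ is valid because $h\ge1-\beta\ge\eta$. The hypothesis of Fact 4.2 becomes
$$n\ge\frac{2\sqrt{D\lambda}\,\ln(4e/\delta)}{\varepsilon\eta}.$$
The right side is $O(\sqrt{kK}\,\Lambda^2/(\varepsilon\eta^{5/2}))$, so this follows from the assumption on $n$.

Bad strings, atypical counts, and the modifications together cost at most $4\kappa G\le\delta/16$ in total variation. So the honest sum, jointly with $W$, is $(\varepsilon,\delta/2)$-differentially private. The transformation of Section 2.4 completes the proof. ∎

### 4.3 Removing Public Randomness

Some definitions require privacy for every value of the public string [Che21]. The next theorem covers them.

**Theorem 4.4.** *If $\beta\le1/2$, the guarantees of Theorem 4.1 can be achieved without public randomness whenever*
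$$n\ge d^{1/(2k)}(d/\delta)^\beta\cdot\mathrm{poly}(k,1/\xi,\log(d/\delta))/\varepsilon.$$

*Proof.* Let $N=\lceil(Ckd\ln(8/\delta)/(\eta\delta))^2\rceil$, and divide $\kappa$ by $N$, updating the parameters that depend on it.

As in Newman's theorem [New91], draw $N$ independent public strings. For each $A$, the expected number that are not good for $A$ is at most $Nk\kappa\le1$. By the Chernoff bound and a union bound over the $2^d$ sets, some choice has at most $6d$ such strings for every $A$. Fix that choice as part of the protocol.

Run an independent copy of the protocol for each string, and append a zero coordinate to each user's vector in each copy. Let $\pi=\ln(8/\delta)/N$. Independently in each copy, each user replaces the whole vector by a uniform one with probability $1-\pi^{1/n}$. A copy *survives* if no user in $H$ replaces it. The sum of any other copy is uniform.

When $H=[n]$, some copy survives except with probability $\delta/8$. The extra coordinate identifies the survivors except with probability $N\kappa$. The analyzer decodes the first survivor, which is accurate because the accuracy proof holds for every public string.

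For general $H$, each copy survives with probability at most $\pi^{1-\beta}\le\ln(8/\delta)N^{\beta-1}$, independently of the data and of the other copies. At most $12kd/\eta$ strings fail to be good for one of the sets $A_\ell$. Since $N^{\beta-1}\le N^{-1/2}$, none of these survives, except with probability $\delta/100$. Except with probability $\kappa$, at most $6\Lambda\ln(8/\delta)N^\beta$ copies survive.

Condition on the set of survivors, apply the privacy argument to each, and apply Fact 4.2 once to all of their exposed gates. The total variation cost is still at most $\delta/16$. The bound on $D$ grows by a factor $O(\Lambda^2N^\beta)$, so the bound on $n$ grows by a factor $O(\Lambda N^{\beta/2})$. ∎

## 5 Main Lower Bound

Let $\mathcal X$ be finite. Let $\mathbf U_0$ be a distribution on $\mathcal X$. For each $s\in[k]$, let $\mathbf U_s$ be a reference distribution and $\mathbf P_{s,1},\dots,\mathbf P_{s,K}$ a family of distributions. Following [CU21], we measure the hardness of these families by
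$$\Phi=\max_s\ \sup_{f:\mathcal X\to[-1,1]}\Big(\mathbb E_{u\in[K]}\big(f(\mathbf P_{s,u})-f(\mathbf U_s)\big)^2\Big)^{1/2}.$$
For $0<\rho\le1/k$ and $v\in[K]^k$, define
$$\mathbf P_v=(1-k\rho)\mathbf U_0+\rho\sum_s\mathbf P_{s,v_s},\qquad\mathbf U=(1-k\rho)\mathbf U_0+\rho\sum_s\mathbf U_s.$$

**Theorem 5.1.** *Let $\rho<\beta$ and $c=2\beta/(\beta-\rho)^2$. Suppose that $\mathbf P_{s,u}\le B\,\mathbf U_s$ pointwise for all $s,u$, and that $K\ge10kr(10k)^{c\rho B}$. Let $\Pi$ be $(\varepsilon,\delta)$-private against $\beta$-collusion, with $\delta\le1/(10n)$. Suppose $\Pi$ outputs lists $\mathcal L_1,\dots,\mathcal L_k$ of size at most $r$ such that, for every $v$, on input $\mathbf P_v^n$,*
$$\Pr[v_s\in\mathcal L_s\text{ for some }s]\ge9/10.$$
*Then $n\ge1/(2\varepsilon\Phi)$.*

The proof rests on a hybrid argument.

**Lemma 5.2.** *For $V$ uniform on $[K]^k$,*
$$d_{\mathrm{TV}}\big((V,\Pi(\mathbf P_V^n)),\,(V,\Pi(\mathbf U^n))\big)\le n(\varepsilon\Phi+2\delta)+ke^{-n/c}.$$

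Each step of the hybrid uses a variant of the local bounds of [DJW13, CU21], proved in Appendix A.

**Fact 5.3.** *If $R$ is an $(\varepsilon,\delta)$-differentially private function of one record, then for every $s$,*
$$\mathbb E_{u\in[K]}\,d_{\mathrm{TV}}(R(\mathbf P_{s,u}),R(\mathbf U_s))\le\varepsilon\Phi+2\delta.$$

*Proof of Lemma 5.2.* Assign users independently to groups $C_0,\dots,C_k$ according to the mixture weights, using the same assignment in both experiments. By the Chernoff bound, $|C_s|\le\beta n$ for all $s\ge1$, except with probability $ke^{-n/c}$. Fix such an assignment.

For one user $i\in C_s$ at a time, with $s\ge1$, change the distribution of $x_i$ from $\mathbf U_s$ to $\mathbf P_{s,V_s}$. Consider one such step, and condition on all coordinates of $V$ except $V_s$.

Let $H=([n]\setminus C_s)\cup\{i\}$. Let $R(x)$ be $\mathrm{View}_H$ when user $i$ holds $x$ and the other users of $H$ draw from their current distributions. Since $|H|\ge(1-\beta)n$, the map $R$ is $(\varepsilon,\delta)$-differentially private. It does not depend on $V_s$.

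Given $V_s$ and the output of $R$, which includes $W$, we can generate the messages of the remaining users and run the analyzer. By Fact 5.3, the step therefore costs at most $\varepsilon\Phi+2\delta$. There are at most $n$ steps. ∎

*Proof of Theorem 5.1.* We first rule out very small $n$. Fix $s$ and all coordinates of $v$ except $v_s$. Replacing $\mathbf P_{s,v_s}$ by $B\,\mathbf U_s$ bounds $\mathbf P_v$ by a measure of mass at most $e^{\rho B}$ that does not depend on $v_s$. Hence
$$\Pr[V_s\in\mathcal L_s]\le e^{\rho Bn}\,r/K.$$
If $n\le c\ln(10k)$, the success probability would be at most $1/10$. So $n>c\ln(10k)$, and $ke^{-n/c}\le1/10$.

On input $\mathbf U^n$, the lists are independent of $V$, so the success probability is at most $kr/K\le1/10$. Lemma 5.2 now gives
$$\tfrac9{10}\le\tfrac1{10}+n\varepsilon\Phi+\tfrac2{10}+\tfrac1{10},$$
which is the claim. ∎

## 6 Tight Bounds for Selection

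**Theorem 6.1.** *Fix $\alpha,\beta\in(0,1)$, and let $d$ be sufficiently large. Consider protocols for $(\alpha,d)$-selection that are $(\varepsilon,\delta)$-private against $\beta$-collusion.*

1. *Such a protocol exists with $n=O(d^{1/(2k)}\log^2(d/\delta)/\varepsilon)$, where $k=\lceil\alpha/\beta\rceil$.*
2. *If $\delta\le1/(10n)$, every such protocol has $n=\Omega(d^{1/(2k)}/\varepsilon)$, where $k=\lfloor\alpha/\beta\rfloor+1$.*

*The hidden constants depend on $\alpha$ and $\beta$. The two values of $k$ agree unless $\alpha/\beta$ is an integer.*

*Proof.* For Part 1, apply Theorem 4.1 with $\xi=\min\{\alpha-(k-1)\beta,\,1-\beta\}$.

For Part 2, choose $\rho$ with $\alpha/k<\rho<\min\{\beta,1/k\}$. Then choose $p\in(0,1)$ with $k\rho(1-p)>\alpha$. Let $K=\lfloor d^{1/k}\rfloor$. Index $K^k$ of the coordinates by strings $j\in[K]^k$, and set any others to zero.

Let $\mathbf U_0$ be the point mass at the zero vector. To sample from $\mathbf U_s$, draw $z\in\{0,1\}^K$ with independent bits of mean $p$, and set $x_j=z_{j_s}$. Let $\mathbf P_{s,u}$ be the same distribution conditioned on $z_u=1$, so that $B=1/p$.

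The functions $\chi_u=(z_u-p)/\sqrt{p(1-p)}$ are orthonormal under $\mathbf U_s$, and
$$f(\mathbf P_{s,u})-f(\mathbf U_s)=\sqrt{(1-p)/p}\;\mathbb E_{\mathbf U_s}[f\chi_u].$$
Bessel's inequality gives $\Phi\le(pK)^{-1/2}$.

Under $\mathbf P_v$, candidate $v$ has mean $k\rho$. A candidate that agrees with $v$ in no position has mean at most $k\rho p$. So a correct output $J$ has $J_s=v_s$ for some $s$. Theorem 5.1 with $\mathcal L_s=\{J_s\}$ and $r=1$ gives $n\ge\sqrt{pK}/(2\varepsilon)$. ∎

The next theorem allows the parameters to vary with $d$.

**Theorem 6.2.** *For $\beta\le1/2$ and $\alpha\le1$, selection error $\alpha$ is achievable with probability $1-\delta$, with $(\varepsilon,\delta)$-privacy against $\beta$-collusion, whenever*
$$n\ge d^{\beta/\alpha}\cdot\mathrm{poly}(\log(d/\delta),1/\alpha)/\varepsilon.$$
*Conversely, if $0<\beta\le\alpha\le2/5$, $\delta\le1/(10n)$, and $d^{\beta/\alpha}\ge(100\alpha/\beta)^{45}$, then $(\alpha,d)$-selection requires $n\ge d^{\beta/(10\alpha)}/(4\varepsilon)$.*

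*Proof.* For the upper bound, apply Theorem 4.1 with $\xi=\alpha/2$ and $k=\min\{\lfloor\alpha/(2\beta)\rfloor+1,\lfloor\log_2d\rfloor\}$. Then $d^{1/(2k)}\le\max\{d^{\beta/\alpha},2\}$.

For the lower bound, use the construction above with $\rho=\beta/2$, $p=1/2$, and $k=\lfloor4\alpha/\beta\rfloor+1\le5\alpha/\beta$. Here $c\rho B=8$ and $K\ge\frac12d^{\beta/(5\alpha)}\ge(10k)^9$, so Theorem 5.1 applies. ∎

For constant $\alpha\le2/5$, constant $\varepsilon$, and $\delta=d^{-2}$, polylogarithmically many samples therefore suffice if and only if $\beta=O(\log\log d/\log d)$.

## 7 Tight Bounds for Learning Parities

A learner receives examples in $\mathbb F_2^d\times\{\pm1\}$. With probability $99/100$, it must output a hypothesis whose error is within $\alpha$ of that of the best parity $x\mapsto(-1)^{\langle v,x\rangle}$.

**Theorem 7.1.** *Let $0<\beta\le\alpha\le1/5$. Parities can be learned with $(\varepsilon,\delta)$-privacy against $\beta$-collusion from*
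$$2^{\beta d/\alpha}\cdot\mathrm{poly}(d,1/\alpha,\log(1/\delta))/\varepsilon$$
*samples. If $\beta d/\alpha\ge C\log(2\alpha/\beta)$ and $\delta\le1/(10n)$, then $2^{\Omega(\beta d/\alpha)}/\varepsilon$ samples are necessary. This holds even if the labels are promised to come from a parity and the hypothesis may be any function.*

*Proof.* For the upper bound, each user records which of the $2^d$ parities label its example correctly, and we apply Theorem 6.2. The same argument learns any finite class $\mathcal H$ with overhead $|\mathcal H|^{\beta/\alpha}$.

For the lower bound, let $\rho=\beta/2$ and $k=\lfloor8\alpha/\beta\rfloor+1$, so that $4\alpha<k\rho\le1$. Take $k$ disjoint blocks of $b=\lfloor d/k\rfloor$ coordinates, and let $K=2^b$.

Let $\mathbf U_0$ be the point mass at $(0,+1)$. Under $\mathbf U_s$, the point $x$ is uniform among the vectors supported on block $s$, and the label is an independent uniform sign. Under $\mathbf P_{s,u}$, the point has the same distribution and is labeled by the parity $u\in\mathbb F_2^b$ of that block. Then $B=2$, and Parseval's identity gives $\Phi\le K^{-1/2}$. Each $\mathbf P_v$ is labeled perfectly by the parity that concatenates $v_1,\dots,v_k$.

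Given a hypothesis, let $\mathcal L_s$ contain the parities of block $s$ whose correlation with it on that block is at least $1/2$. By Parseval's identity, $|\mathcal L_s|\le4$. If no $v_s$ lies in $\mathcal L_s$, the hypothesis has error more than $k\rho/4>\alpha$.

The assumption on $\beta d/\alpha$ ensures that $K\ge40k(10k)^8$. Theorem 5.1 gives $n\ge2^{b/2}/(2\varepsilon)$, and $b\ge\beta d/(9\alpha)-1$. ∎

## 8 Simulating the Central Model

We first express query release as a single selection problem. The candidates are the possible iterates of private multiplicative weights [HR10].

**Theorem 8.1.** *Let $\mathcal Q$ be a finite set of functions $\mathcal X\to[-1,1]$, with $|\mathcal X|,|\mathcal Q|\ge2$. Let $\tau\in(0,1)$ and $\beta\le1/2$. Suppose that*
$$n\ge\exp\!\big(C\beta\log^2|\mathcal X|\,\log|\mathcal Q|/\tau^5\big)\cdot\mathrm{poly}\big(\log|\mathcal X|,\log|\mathcal Q|,1/\tau,\log(1/\delta)\big)/\varepsilon.$$
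*Then there is a protocol, $(\varepsilon,\delta)$-private against $\beta$-collusion, that on input $\mathbf P^n$ outputs a distribution $\tilde{\mathbf P}$ satisfying $\max_{\phi\in\mathcal Q}|\phi(\mathbf P)-\phi(\tilde{\mathbf P})|\le\tau$ with probability at least $1-\delta$.*

*Proof.* Close $\mathcal Q$ under negation, and let $R=\lceil4\ln|\mathcal X|/\tau^2\rceil+2$. For each sequence $z=(\phi_1,\dots,\phi_r)$ of queries with $0\le r\le R$, define
$$\mathbf P_z(x)\propto\exp\Big(\tau\sum_i\phi_i(x)\Big),\qquad u_z(x)=\ln\big(|\mathcal X|\,\mathbf P_z(x)\big)-r\tau^2/4.$$
We have $|u_z|\le3\tau R$. Rescale the scores to $[0,1]$ and apply Theorem 6.2 with $\alpha=\tau/(24R)$. This finds $z$ with $u_z(\mathbf P)$ within $\tau^2/4$ of the maximum. The number of candidates has logarithm $O(R\log|\mathcal Q|)$, which gives the stated bound on $n$. Output $\mathbf P_z$.

The empty sequence has score zero, so
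$$-\tau^2/4\le u_z(\mathbf P)\le\ln|\mathcal X|-r\tau^2/4.$$
Hence $r<R$. Suppose $\phi(\mathbf P)-\phi(\mathbf P_z)>\tau$ for some query $\phi$. By Hoeffding's lemma, appending $\phi$ to $z$ raises the score by
$$\tau\phi(\mathbf P)-\ln\mathbb E_{\mathbf P_z}e^{\tau\phi}-\tau^2/4\ \ge\ \tau\big(\phi(\mathbf P)-\phi(\mathbf P_z)\big)-3\tau^2/4\ >\ \tau^2/4.$$
This contradicts the choice of $z$. ∎

**Theorem 8.2.** *Let $\mathcal X$ be finite and $\zeta\in(0,1)$. Let $M$ be a $(1,\delta_0)$-differentially private algorithm on $\mathcal X^{n_0}$, with $\delta_0\le\zeta^2/(200n_0)$. There is $D=\mathrm{poly}(n_0,\log|\mathcal X|,1/\zeta)$ with the following property. For every $\beta\le1/2$ and every*
$$n\ge e^{\beta D}\cdot\mathrm{poly}(D,\log(1/\delta))/\varepsilon,$$
*some protocol $\Pi$ is $(\varepsilon,\delta)$-private against $\beta$-collusion and satisfies, for every $\mathbf P$,*
$$d_{\mathrm{TV}}\big(\Pi(\mathbf P^n),M(\mathbf P^{n_0})\big)\le\zeta+\delta.$$

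The proof uses a small cover of the possible output distributions. The following fact, proved in Appendix A, is in the spirit of known connections between privacy and perfect generalization [BGH+23].

**Fact 8.3.** *Let $N=\lceil800n_0^2/\zeta^2\rceil$. There are distributions $\mathbf M_S$, indexed by $S\in\mathcal X^N$, such that for every $\mathbf P$, some $\mathbf M_S$ is within $\zeta/5$ of $M(\mathbf P^{n_0})$ in total variation.*

*Proof of Theorem 8.2.* For each pair $S,S'$, choose an event $E$ with $\mathbf M_S(E)-\mathbf M_{S'}(E)=d_{\mathrm{TV}}(\mathbf M_S,\mathbf M_{S'})$. For each such $E$, each position $i\in[n_0]$, and each setting $a$ of the other records, include in $\mathcal Q$ the query
$$x\mapsto\Pr[M(a_{<i},x,a_{>i})\in E].$$
Then $\log|\mathcal Q|=O(N\log|\mathcal X|)$. Apply Theorem 8.1 with $\tau=\zeta/(5n_0)$. The analyzer draws $n_0$ samples from $\tilde{\mathbf P}$ and runs $M$ on them.

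Suppose $\tilde{\mathbf P}$ is accurate on $\mathcal Q$. Replacing $\mathbf P$ by $\tilde{\mathbf P}$ one position at a time changes the probability of each chosen event by at most $n_0\tau=\zeta/5$ in total. Let $S$ and $S'$ be given by Fact 8.3 for $\mathbf P$ and $\tilde{\mathbf P}$. The event chosen for this pair shows that $d_{\mathrm{TV}}(\mathbf M_S,\mathbf M_{S'})\le3\zeta/5$. By the triangle inequality, $M(\mathbf P^{n_0})$ and $M(\tilde{\mathbf P}^{n_0})$ are within $\zeta$. ∎

With $n^{1-c}$ colluders we have $\beta=n^{-c}$, so $\beta D\le1$ as soon as $n\ge D^{1/c}$. Polynomially many samples therefore suffice for every such $M$.

With $n^{1-o(1)}$ colluders and $n=\mathrm{poly}(d)$, we have $\beta\ge d^{-o(1)}$. Theorem 7.1 then requires $2^{d^{1-o(1)}}$ samples to learn parities, which the central model learns from $O(d)$ samples [KLNRS08]. So no polynomial simulation exists in that regime.

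## A Proofs of Supporting Facts

Sums over an output space should be read as integrals of densities when that space is not countable.

*Proof of Fact 4.2.* Let the means be $\nu_i$ and $\nu_i'$. Put $u_i=\nu_i/\nu_i'-1$ and $t=\ln(e/\delta')/\varepsilon\ge1$. The hypothesis gives $(t+1)|u_i|\le2t\sigma/\nu_0\le1$.

Let $Z$ be the log-likelihood ratio of the two distributions, evaluated at $X$. The Poisson moment generating function gives
$$\ln\mathbb Ee^{tZ}=\sum_i\nu_i'\big[(1+u_i)^{t+1}-1-(t+1)u_i\big]\le(t+1)^2\sum_i\nu_i'u_i^2\le\frac{4t^2D\sigma^2}{\nu_0}\le1.$$
The first inequality uses $e^y\le1+y+y^2$ for $|y|\le1$. Hence $\Pr[Z>\varepsilon]\le e^{1-t\varepsilon}=\delta'$. The other direction is symmetric. ∎

*Proof of Fact 5.3.* Fix a record $x_0$, and write $R(y\mid x)$ for the output density. Let $R'(y\mid x)$ be $R(y\mid x)$ clipped to the interval
$$\big[e^{-\varepsilon}R(y\mid x_0),\ e^\varepsilon R(y\mid x_0)\big].$$
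Differential privacy implies $\sum_y|R(y\mid x)-R'(y\mid x)|\le2\delta$ for every $x$.

We can write $R'(y\mid x)=R(y\mid x_0)\big(\cosh\varepsilon+f_y(x)\sinh\varepsilon\big)$ with $|f_y|\le1$. Therefore
$$d_{\mathrm{TV}}(R(\mathbf P_{s,u}),R(\mathbf U_s))\le2\delta+\frac{\sinh\varepsilon}2\sum_yR(y\mid x_0)\,\big|f_y(\mathbf P_{s,u})-f_y(\mathbf U_s)\big|.$$
Average over $u$, apply Cauchy–Schwarz for each $y$, and use $\sinh\varepsilon\le2\varepsilon$. ∎

*Proof of Fact 8.3.* Let $\mathbf M_S$ be the output distribution of $M$ on $n_0$ records of $S$, drawn in random order without replacement. For $S\sim\mathbf P^N$, the average of $\mathbf M_S$ is $M(\mathbf P^{n_0})$.

Running an $(\varepsilon,\delta)$-private algorithm on a random $\gamma$ fraction of the records is $(\ln(1+\gamma(e^\varepsilon-1)),\gamma\delta)$-private [BBG18]. So for neighboring $S,S'$, the distributions $p=\mathbf M_S$ and $p'=\mathbf M_{S'}$ are $(\varepsilon',\delta')$-close with $\varepsilon'=2n_0/N$ and $\delta'=\delta_0n_0/N$.

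At an output where $p\ge p'$, let $\bar p=\min\{p,e^{\varepsilon'}p'\}$. Then
$$(\sqrt p-\sqrt{p'})^2\le2(p-\bar p)+2\varepsilon'^2p'.$$
Summing this and the symmetric bound gives $\|\sqrt p-\sqrt{p'}\|_2^2\le4\delta'+4\varepsilon'^2$.

Apply the Efron–Stein inequality to $\sqrt{\mathbf M_S(y)}$ for each output $y$, and sum over $y$. For independent $S,\tilde S\sim\mathbf P^N$,
$$\mathbb E\big\|\sqrt{\mathbf M_S}-\sqrt{\mathbf M_{\tilde S}}\big\|_2^2\le N(4\delta'+4\varepsilon'^2)=4n_0\delta_0+\frac{16n_0^2}N\le\frac{\zeta^2}{25}.$$
Total variation distance is at most the $\ell_2$ distance between square roots. By convexity, $\mathbb E\,d_{\mathrm{TV}}(\mathbf M_S,M(\mathbf P^{n_0}))\le\zeta/5$, so some $S$ attains this bound. ∎
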